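\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}_n}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lp}{\Delta_{p,\eps}}
\newcommand{\Fb}{\overline{F}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Lipschitz regularity of the graph $p$-Laplacian]{Lipschitz regularity of the graph $p$-Laplacian on random data clouds}
\author{Claude}
\date{Autonomous unpublished manuscript}

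\begin{abstract}
We prove interior and global Lipschitz estimates for the variational $p$-Laplacian on random geometric graphs sampled from a closed manifold, for every $1<p<\infty$. The estimates hold with high probability, for all functions on the graph at once, as soon as the mean degree exceeds a constant multiple of $\log n$. This range is optimal up to the constant. The proof carries the coupling scheme of Calder, Garc\'ia Trillos and Lewicka over to a nonlinear equation. We approximate graph solutions by $p$-harmonic functions at every scale, with an algebraic error, and we absorb the errors in a reflection coupling argument. As consequences we obtain a first order expansion of solutions, bounds for graph $p$-eigenvectors, and gradient bounds for $p$-Laplace learning.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the regularity of solutions to the nonlinear equations that arise when the Dirichlet energy of a data graph is replaced by its $\ell^p$ counterpart. Let $\X=\{x_1,\dots,x_n\}$ be independent samples from a distribution on an $m$-dimensional manifold $\M\subset\R^d$. Given a kernel $\eta$ and a length scale $\eps>0$, the first variation of the energy
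\begin{equation}\label{energy}
\sum_{x,y\in\X}\eta\Big(\frac{|x-y|}{\eps}\Big)|u(x)-u(y)|^p
\end{equation}
is a multiple of the \emph{variational graph $p$-Laplacian}:
\begin{equation}\label{Lp}
\Lp u(x)\doteq\frac{1}{n\eps^{m+p}}\sum_{y\in\X}\eta\Big(\frac{|x-y|}{\eps}\Big)\varphi\big(u(x)-u(y)\big),\qquad \varphi(t)\doteq|t|^{p-2}t.
\end{equation}
Exponents $p\neq2$ are used in semi-supervised learning with few labels \cite{ElA,ST} and in spectral clustering \cite{BH}.

For $p=2$, Calder, Garc\'ia Trillos and Lewicka \cite{CGL} proved that functions with bounded graph Laplacian are Lipschitz at scales above $\eps$, provided that $n\eps^{m+4}\gtrsim\log n$. For $p\ne2$ the corresponding question has, to our knowledge, been open in every regime with $\eps\to0$. We answer it for all $1<p<\infty$. With high probability, every $u:\X\to\R$ satisfies
\begin{equation}\label{informal}
|u(x)-u(y)|\le C\Big(\osc_{\X}u+\|\Lp u\|_{L^\infty(\X)}^{1/(p-1)}\Big)\big(|x-y|+\eps\big)\qquad\text{for all }x,y\in\X,
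\end{equation}
whenever
\begin{equation}\label{regime}
\eps\ll1\qquad\text{and}\qquad n\eps^m\ge C\log n.
\end{equation}
Up to the constant, \eqref{regime} is the range in which the graph is connected.

\subsection{Estimates for eigenvectors and labeled problems}
We also prove a scale invariant interior version of \eqref{informal}. It shows that a normalized solution of $\Lp u=\lambda\varphi(u)$ has approximate Lipschitz constant at most $C(1+\lambda)^{1/p+m/p^2}$ when $(1+\lambda)\eps^p\ll1$. It also shows that a minimizer of \eqref{energy} with prescribed labels has slope at most a constant divided by the distance to the labeled set. Neither statement requires $p>m$.

\subsection{Perspective on the literature}
The linear theory is well developed. Besides \cite{CGL} and its recent adaptation to normalized Laplacians \cite{BP}, we mention the large-scale regularity theory of Armstrong and Venkatraman \cite{AV} for homogeneous Poisson clouds in Euclidean space.

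For $p\neq 2$, Slep\v{c}ev and Thorpe \cite{ST} identified the $\Gamma$-limit of \eqref{energy}. When $p>m$ and $n\eps^p\to0$, they obtained locally uniform convergence of minimizers from a Morrey-type argument. Uniform Sobolev inequalities on geometric graphs are studied in \cite{MvG}. Bounds that use only the size of the energy cannot give Lipschitz continuity. H\"older estimates are known for operators in nondivergence form, namely the game-theoretic $p$-Laplacian \cite{Cal} and Pucci-type operators \cite{ABP}. These differ from \eqref{Lp}.

\subsection{Tools and arguments}
We take our strategy from \cite{CGL}. There, one event, independent of the function, transfers the graph equation to the continuum. A reflection coupling then handles pairs of points that are far apart on the scale $\eps$. A second estimate gives a strict contraction at the scale $\eps$, and the two bounds are closed by absorption. The transfer in \cite{CGL} is a double convolution, which depends on linearity and on pointwise consistency. Neither is available here, so each step needs a different proof.

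\emph{The transfer.} We show that an approximately Lipschitz solution is, at each scale $t$, close to a $p$-harmonic function, with relative error $(\eps/t)^\gamma+t^\gamma$. In the range \eqref{regime}, a direct comparison with the continuum energy leaves an error that does not decay with $t/\eps$, and such errors cannot be summed over the scales. We avoid this as follows. The least energy of a graph function near a given Lipschitz profile concentrates around a deterministic convex functional of the profile. Translating the profile does not change the law of this energy, so Jensen's inequality allows us to mollify it. Isotropy then identifies the resulting integrand as a multiple of $|\xi|^p$. The value of the multiple is never needed.

\emph{The couplings.} We use couplings in their analytic form, as two-point maximum principles. The reflection coupling \cite{LR,IL} gains an amount proportional to the concavity of a modulus of continuity. We choose the concavity to exceed the transfer error at each scale. The errors are summable, so the modulus remains Lipschitz. At the scale $\eps$ we use a parallel coupling for the nonlocal $p$-Laplacian.

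Several ingredients are borrowed from elsewhere. Deducing Lipschitz bounds from approximation at every scale goes back to Avellaneda and Lin \cite{AL}, and in random media to Armstrong and Smart \cite{AS}. Random cell energies appear in \cite{DM}. Counting Lipschitz profiles is familiar from variational principles such as \cite{CKP}. Our parallel coupling is a version of the sliding method \cite{BN}.

\section{Setup and main results}\label{sec:setup}

Throughout, we assume:
\begin{equation}\label{H}\tag{\bf H}
\left[\ \begin{minipage}{12.5cm}
\begin{itemize}
\item[(i)] $\M\subset\R^d$ is a smooth, compact, connected $m$-dimensional submanifold without boundary;
\item[(ii)] $\X$ consists of $n\ge2$ independent samples from a positive density $\rho\in C^{0,\beta}(\M)$, where $0<\beta\le1$;
\item[(iii)] $\eta:[0,\infty)\to[0,\infty)$ is nonincreasing, positive near $0$, and zero on $(1,\infty)$;
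\item[(iv)] $1<p<\infty$.
\end{itemize}
\end{minipage}\ \right]
\end{equation}
We write $B(x,r)$ for open balls in $\R^d$ and $\X(x,r)\doteq\X\cap B(x,r)$. Open balls in $\R^m$ are denoted $B_r(z)$, with $B_r=B_r(0)$. Norms on $\X$ refer to the uniform probability measure. Constants $C,c>0$ depend only on $\M,\rho,\eta,p$, and $a\ll1$ means that $a$ is below such a constant. Since $|x-y|$ is comparable to the geodesic distance, either may be used in the estimates of the next subsection.

\subsection{Main results}
There are $C,c>0$ such that, under \eqref{regime}, all results of this section hold on a single event of probability at least $1-\exp(-cn\eps^m)$.

\begin{theorem}[Global Lipschitz regularity]\label{th:global}
Estimate \eqref{informal} holds for every $u:\X\to\R$.
\end{theorem}

\begin{theorem}[Interior Lipschitz regularity]\label{th:interior}
For every $u:\X\to\R$, $x_0\in\M$, $0<R\le1$ and $x,y\in\X(x_0,R/2)$, we have:
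\[
|u(x)-u(y)|\le C\Big(\frac1R\osc_{\X(x_0,R)}u+\big(R\,\|\Lp u\|_{L^\infty(\X(x_0,R))}\big)^{1/(p-1)}\Big)\big(|x-y|+\eps\big).
\]
\end{theorem}

\begin{remark}
Only the constant in \eqref{regime} can be improved. If $n\eps^m\le c\log n$ with $c$ small, the graph has isolated vertices with probability tending to one; see \cite{Pen} for the Euclidean computation, which is local. The indicator of such a vertex satisfies $\Lp u=0$ and has a unit jump across a distance that tends to zero.
\end{remark}

At intermediate scales, solutions are close to affine functions.

\begin{theorem}[First order expansion]\label{th:affine}
There is $\gamma'>0$ such that for every $u:\X\to\R$, $\bar x\in\X$ and $t\in[\eps,1]$, some $\xi\in\R^d$ satisfies:
\[
\max_{y\in\X(\bar x,t)}\big|u(y)-u(\bar x)-\xi\cdot(y-\bar x)\big|\le Ct\Big(t+\frac\eps t\Big)^{\gamma'}\Big(\osc_{\X}u+\|\Lp u\|_{L^\infty(\X)}^{1/(p-1)}\Big).
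\]
\end{theorem}

\begin{corollary}[Eigenvectors]\label{cor:eigen}
Let $\Lp u=\lambda\varphi(u)$ and $\|u\|_{L^p(\X)}=1$, where $\lambda\ge0$ and $(1+\lambda)\eps^p\ll1$. Then for all $x,y\in\X$:
\[
|u(x)|\le C(1+\lambda)^{m/p^2},\qquad |u(x)-u(y)|\le C(1+\lambda)^{1/p+m/p^2}\big(|x-y|+\eps\big).
\]
\end{corollary}

\begin{corollary}[$p$-Laplace learning]\label{cor:labels}
Let $u$ minimize \eqref{energy} subject to $u=g$ on a nonempty set $Y\subset\X$. Then for all $x\in\X\setminus Y$ and $y\in\X$:
\[
|u(x)-u(y)|\le C\,\osc_Yg\;\frac{|x-y|+\eps}{\min\{1,\operatorname{dist}(x,Y)\}}.
\]
\end{corollary}

\subsection{From the discrete to the continuum}
For $x\in\M$, let $\pi_x(y)$ be the orthogonal projection of $y-x$ onto $T_x\M\simeq\R^m$. A function $h$ on an open subset of $\R^m$ is $p$-harmonic if $\operatorname{div}(|\nabla h|^{p-2}\nabla h)=0$ weakly. The following result carries most of the probabilistic work.

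\begin{theorem}[Approximation by $p$-harmonic functions]\label{th:approx}
There are constants $\gamma\in(0,\frac12]$ and $K_0,r_0>0$ with the following property. Let $\bar x\in\M$, $K_0\eps\le t\le r_0$ and $0\le f_0\le1/t$. Suppose that $u$ satisfies:
\[
|u(y)-u(y')|\le|y-y'|+\eps\quad\text{and}\quad|\Lp u(y)|\le f_0\qquad\text{for all }y,y'\in\X(\bar x,25t).
\]
Then there are $x\in\M$ with $|x-\bar x|\le\eps$, and a $p$-harmonic function $h$ on $B_{4t}$ with $|\nabla h|\le C$, such that:
\[
|u(y)-h(\pi_xy)|\le Ct\big((\eps/t)^\gamma+t^\gamma+(tf_0)^\gamma\big)\qquad\text{for all }y\in\X(\bar x,3t).
\]
\end{theorem}

\subsection{Outline}
Sections \ref{sec:cell} and \ref{sec:approx} prove Theorem \ref{th:approx}. Sections \ref{sec:first} and \ref{sec:second} contain the two coupling estimates, which are combined in section \ref{sec:close}. The applications follow in section \ref{sec:appl}. The classical facts that we quote are stated in Appendix \ref{app}.

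\bigskip
\begin{center}{\bf\large PART 1}\end{center}

\section{Concentration of measure and the cell energies}\label{sec:cell}

\subsection{Charts and point counts}
For $r\ll1$, the map $\pi_x$ is a diffeomorphism from $\M\cap B(x,10r)$ onto a set containing $B_{9r}$. Its Jacobian is $1+O(r^2)$, and
\begin{equation}\label{chart}
|\pi_xy-\pi_xy'|\le|y-y'|\le(1+Cr^2)|\pi_xy-\pi_xy'|.
\end{equation}
For $0<\delta\le\frac12$, let $\G_\delta$ be the event that
\[
\Big|\frac{\#\X(x,\delta\eps)}{n\rho(x)|B_{\delta\eps}|}-1\Big|\le\delta\qquad\text{for all }x\in\M.
\]
Apply Chernoff's bound to balls of radii $(1\pm c\delta)\delta\eps$, centered on a $c\delta^2\eps$-net of $\M$. For $\eps$ small in terms of $\delta$, this gives
\begin{equation}\label{probG}
\Prob(\G_\delta)\ge1-C_\delta\,\eps^{-m}\exp(-c_\delta n\eps^m).
\end{equation}
We fix $\delta_0\in(0,\frac12]$ with $\eta(10\delta_0)>0$.

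Given $x\in\M$ and $\eps\ll r\ll1$, we pass to units in which $\eps=1$:
\[
L\doteq r/\eps,\qquad k\doteq n\eps^m\rho(x),\qquad P\doteq B_{8L}\cap\{\pi_x(y)/\eps:\ y\in\X(x,10r)\}.
\]
If $a,b\in B_{8L}$ correspond to $y,y'\in\M$, we put $J(a,b)\doteq\eta(|y-y'|/\eps)$. By \eqref{chart}:
\begin{equation}\label{kernel}
\eta\big((1+Cr^2)|a-b|\big)\le J(a,b)\le\eta(|a-b|).
\end{equation}
Call a finite set \emph{thin} if every closed unit ball contains at most $C_0k$ of its points. We fix $C_0$ so that, on $\G_{\delta_0}$, the set $P$ is always thin. On that event, every ball $B_{\delta_0}(z)\subset B_{8L}$ also contains at least $ck$ points of $P$.

\subsection{The cell energies}
For a finite set $Q\subset B_{8L}$ and $w:Q\to\R$, define:
\[
E(w;Q)\doteq\frac1{k^2}\sum_{a,b\in Q}J(a,b)|w(a)-w(b)|^p,\qquad[w]\doteq\max_{a,b\in Q}\frac{|w(a)-w(b)|}{|a-b|+1}.
\]
For a ball $U$ we abbreviate $E(w;P\cap U)$ to $E(w;U)$. Given $\tau>0$, $\Lambda\ge1$ and a $\Lambda$-Lipschitz function $v:\R^m\to\R$, we call $w$ \emph{admissible} if $|w-v|\le\tau$ and $[w]\le\Lambda$ on its domain. Set:
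\[
F(Q;v,\tau,\Lambda)\doteq\max_{Q'\subset Q\text{ thin}}\ \min\big\{E(w;Q'):\ w:Q'\to\R\text{ admissible}\big\}.
\]

\begin{lemma}\label{lem:F}
The following properties hold.
\begin{itemize}
\item[(i)] If $Q$ is thin, the maximum is attained at $Q'=Q$.
\item[(ii)] Adding a point to $Q$ changes $F$ by an amount in $[0,C\Lambda^p/k]$.
\item[(iii)] $F$ is convex in $v$, continuous under uniform convergence of $v$, and unchanged by adding a constant to $v$.
\item[(iv)] $F$ is nonincreasing in $\tau$ and $\Lambda$, and $p$-homogeneous in $(v,\tau,\Lambda)$. If $|v-v'|\le\tau'$ on $Q$, then $F(Q;v',\tau+\tau',\Lambda)\le F(Q;v,\tau,\Lambda)$.
\end{itemize}
\end{lemma}

\begin{proof}
Restriction preserves admissibility and lowers the energy, which gives (i). For (ii), let $Q'\cup\{a\}$ be thin and let $w$ be admissible on $Q'$. Extend it by $w(a)=\min_{b\in Q'}\big(w(b)+\Lambda(|a-b|+1)\big)$, and truncate between $v-\tau$ and $v+\tau$. The result is admissible. Since $a$ has at most $C_0k$ neighbors, the energy increases by at most $C\Lambda^p/k$.

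Convexity follows by averaging admissible functions. If $w$ is admissible for $v$ and $|v-v'|\le\theta\tau$ with $\theta\le1$, then $(1-\theta)w+\theta v'$ is admissible for $v'$. This gives continuity. The other claims follow from the definition.
\end{proof}

We now fix the parameters:
\begin{equation}\label{param}
\sigma\doteq\frac1{4(p+1)},\qquad T\doteq\min\{L^{1/4},r^{-\beta}\},\qquad\tau\doteq T^{1/2},\qquad\Lambda\doteq T^\sigma,\qquad\tau_*\doteq5\tau\Lambda.
\end{equation}
When $K_0\eps\le r\le2r_0$, with $K_0$ large and $r_0$ small, $T$ exceeds any prescribed constant. We use this without further mention.

Let $F^0$ be defined like $F$, with the kernel $\eta(|a-b|)$ in place of $J$. Let $\Pi$ be a Poisson process of constant intensity $k$ on $B_T$, and define the deterministic quantities:
\[
\Fb(v,\tau',\Lambda')\doteq\frac{\E\,F^0(\Pi;v,\tau',\Lambda')}{|B_T|},\qquad c_*\doteq\Fb(\ell_\nu,\tau_*,\Lambda),
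\]
where $\ell_\xi(a)\doteq\xi\cdot a$ and $|\nu|=1$. The functional $\Fb$ inherits properties (iii) and (iv), with closeness of $v,v'$ required on $B_T$. By rotation invariance, $c_*$ does not depend on $\nu$. Using $\ell_\nu$ as a competitor gives $c_*\le C$.

\subsection{Concentration, uniformly in the profile}
Fix an $\eps$-net $\mathcal N\subset\M$ with at most $C\eps^{-m}$ points.

\begin{lemma}\label{lem:conc}
Assume \eqref{regime}. With probability at least $1-\exp(-cn\eps^m)$, the event $\G_{\delta_0}$ occurs and the following holds for all $x\in\mathcal N$, all dyadic $r\in[K_0\eps,2r_0]$ and all $z\in\Z^m\cap B_{7L}$.
\begin{itemize}
\item[(i)] If $v$ is $1$-Lipschitz, and $[w]\le1$ and $|w-v|\le\tau$ on $P\cap B_T(z)$, then:
\[E(w;B_T(z))\ge|B_T|\big(\Fb(v(z+\cdot),3\tau,1)-CT^{-\sigma}\big).\]
\item[(ii)] For each unit vector $\nu$, there is $w_{z,\nu}:P\cap B_T(z)\to\R$ with:
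\[[w_{z,\nu}]\le\Lambda,\qquad|w_{z,\nu}-\ell_\nu(\cdot-z)|\le2\tau_*,\qquad E(w_{z,\nu};B_T(z))\le|B_T|(c_*+CT^{-\sigma}).\]
\end{itemize}
Moreover, on this event $c_*\ge c$.
\end{lemma}

\begin{proof}
{\bf 1.} First let the sample be a Poisson process of intensity $n\rho$. Then $P$ is a Poisson process whose intensity is $k(1+O(r^\beta))$. Fix $z$, a tolerance $\tau'$, a bound $\Lambda'\in\{1,\Lambda\}$ and a $\Lambda'$-Lipschitz profile $v$. Write $F=F(P\cap B_T(z);v,\tau',\Lambda')$.

Couple $P\cap B_T(z)$ with $z+\Pi$ so that their symmetric difference has expected size at most $Cr^\beta k|B_T|$. By Lemma \ref{lem:F}(ii), this replacement changes $\E F$ by at most $C\Lambda^pr^\beta|B_T|$. Replacing $J$ by $\eta(|a-b|)$ then changes $F$ by at most
\[
(2\Lambda)^pk^{-2}\sum_{a\ne b}\big|J(a,b)-\eta(|a-b|)\big|.
\]
By \eqref{kernel}, this has mean at most $C\Lambda^pr^2|B_T|$. Since $\Lambda^pr^\beta\le T^{-\sigma}$, the concentration inequality \ref{A:wu} yields:
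\begin{equation}\label{conc}
\Prob\Big(\Big|\frac F{|B_T|}-\Fb(v(z+\cdot),\tau',\Lambda')\Big|>CT^{-\sigma}\Big)\le2\exp\big(-ckT^{m-2\sigma}(\Lambda')^{-2p}\big).
\end{equation}

{\bf 2.} We apply \eqref{conc} to two finite families. The first is the family from \ref{A:net}, at precision $\tau$ on $B_T(z)$, with $(\tau',\Lambda')=(2\tau,1)$. It has at most $\exp(CT^{m/2})$ members, while the exponent in \eqref{conc} is at least $ckT^{m-1/4}$. The second consists of the functions $\ell_\nu(\cdot-z)$, for $\nu$ in a $1/T$-net of the unit sphere, with $(\tau',\Lambda')=(\tau_*,\Lambda)$. It has at most $CT^{m-1}$ members, and the exponent is $ckT^{m-1/2}$. As $T$ is large and $k\ge1$, the probability of any failure in either family is at most $e^{-k}$.

There are at most $C\eps^{-2m-1}\le Cn^3$ triples $(x,r,z)$. The Poisson sample has exactly $n$ points with probability at least $1/(e\sqrt n)$, and is then distributed as $\X$. Hence, for $\X$, the total failure probability is at most $Cn^4\exp(-cn\eps^m)$. With \eqref{probG} and \eqref{regime}, this gives the stated probability.

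{\bf 3.} On $\G_{\delta_0}$ the set $P$ is thin, so $F$ is a minimum over functions on all of $P\cap B_T(z)$. In (i), choose $v'$ from the first family that is within $\tau$ of $v$ after adding a constant. Then $w$ is admissible for $(v',2\tau,1)$, and $\Fb(v'(z+\cdot),2\tau,1)\ge\Fb(v(z+\cdot),3\tau,1)$. This proves (i). In (ii), take the minimizer for the direction in the net that is nearest to $\nu$.

{\bf 4.} To bound $c_*$ from below, let $w=w_{0,e_1}$. Consider the disjoint balls $B_{\delta_0}(z')\subset B_T$ with $z'\in3\delta_0\Z^m$, and the averages of $w$ over the points of $P$ in each. Every ball contains at least $ck$ points, and $J\ge\eta(10\delta_0)$ between consecutive balls in the direction $e_1$. By Jensen's inequality, $E(w;B_T)$ is at least $c$ times the sum of the $p$-th powers of the differences of consecutive averages.

Since $\tau_*\ll T$, there are $cT^{m-1}$ rows along which the averages increase by at least $cT$ in at most $CT$ steps. Thus $E(w;B_T)\ge cT^m$, and (ii) gives $c_*\ge c$.
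\end{proof}

\section{Approximation by $p$-harmonic functions and a proof of Theorem \ref{th:approx}}\label{sec:approx}

We work on the event of Lemma \ref{lem:conc}. Choose $x\in\mathcal N$ with $|x-\bar x|\le\eps$ and a dyadic $r\in[t,2t)$, so that $B(x,10r)\subset B(\bar x,25t)$. Define $w$ on $P$ by $w(\pi_x(y)/\eps)=u(y)/(2\eps)$. Then $[w]\le1$, and
\begin{equation}\label{eqw}
\Big|\frac1k\sum_{b\in P}J(a,b)\varphi\big(w(a)-w(b)\big)\Big|\le C\eps f_0\qquad\text{for all }a\in P\cap B_{7L}.
\end{equation}
The function $v(a)\doteq\min_{b\in P}\big(w(b)+|a-b|\big)$ is $1$-Lipschitz on $\R^m$, and $|v-w|\le1$ on $P$. After subtracting a constant from $u$, we may assume $v(0)=0$. Put:
\[
s\doteq T^{-\sigma/(2m+1)},\qquad S\doteq sL,\qquad S'\doteq s^2L,\qquad B\doteq B_{5L},\qquad B'\doteq B_{5L+2S+1}.
\]
By \eqref{param} we have $S\ge S'\ge T^3$. Let $\zeta_S$ be a standard mollifier supported in $B_S$, and let $v_S=v*\zeta_S$. Then:
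\[
|\nabla v_S|\le1,\qquad|\nabla^2v_S|\le C/S,\qquad|v_S-v|\le S.
\]
Let $h$ be $p$-harmonic in $B$ with $h-v_S\in W^{1,p}_0(B)$, and extend it by $v_S$ outside $B$. We compare the energies of $v_S$ and $h$ through that of $w$.

\subsection{The lower bound}

\begin{lemma}\label{lem:lower}
We have $\displaystyle c_*\int_B|\nabla v_S|^p\le E(w;B')+CsL^m$.
\end{lemma}

\begin{proof}
{\bf 1.} Set $G(z)\doteq\Fb(v(z+\cdot),4\tau,1)\ge0$. For $z\in B_{5L+S}$, choose $z'\in\Z^m$ with $|z-z'|\le\sqrt m$. The profiles $v(z+\cdot)$ and $v(z'+\cdot)$ differ by at most $\sqrt m\le\tau$. Lemma \ref{lem:conc}(i) at $z'$ therefore gives:
\[
E\big(w;B_{T+\sqrt m}(z)\big)\ge|B_T|\big(G(z)-CT^{-\sigma}\big).
\]
Integrate in $z$. Each edge is counted for a set of $z$ of measure at most $|B_{T+\sqrt m}|$. Since $E(w;B')\le CL^m$ by thinness, we obtain:
\begin{equation}\label{low1}
\int_{B_{5L+S}}G\le E(w;B')+CT^{-\sigma}L^m.
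\end{equation}

{\bf 2.} Fix $z$ and let $\xi=\nabla v_S(z)$. On $B_T$, the function $v_S(z+\cdot)$ is within $CT^2/S\le\tau$ of $v_S(z)+\ell_\xi$. By Jensen's inequality for the convex functional $\Fb$:
\[
(G*\zeta_S)(z)\ge\Fb(v_S(z+\cdot),4\tau,1)\ge\Fb(\ell_\xi,5\tau,1).
\]
If $|\xi|\ge1/\Lambda$, then homogeneity and monotonicity give:
\[
\Fb(\ell_\xi,5\tau,1)=|\xi|^p\,\Fb\Big(\ell_{\xi/|\xi|},\frac{5\tau}{|\xi|},\frac1{|\xi|}\Big)\ge c_*|\xi|^p.
\]
Otherwise $c_*|\xi|^p\le CT^{-\sigma}$. In both cases $c_*|\nabla v_S|^p\le G*\zeta_S+CT^{-\sigma}$. Integrating over $B$, and using \eqref{low1} and $T^{-\sigma}\le s$, proves the lemma.
\end{proof}

\subsection{The upper bound}

\begin{lemma}\label{lem:upper}
We have $\displaystyle E(w;B')\le c_*\int_B|\nabla h|^p+C\big(s^{1/p}+rf_0\big)L^m$.
\end{lemma}

\begin{proof}
{\bf 1.} Let $g=h*\zeta_{S'}$ and $\Gamma\doteq s^{-2m/p}$. We have $\int_B|\nabla h|^p\le\int_B|\nabla v_S|^p\le CL^m$, so the inequalities of H\"older and Jensen give:
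\begin{equation}\label{g}
|\nabla g|\le C\Gamma,\qquad|\nabla^2g|\le\frac{C\Gamma}{S'},\qquad\int_{B_{5L+3S}}|\nabla g|^p\le\int_B|\nabla h|^p+CsL^m.
\end{equation}
Also, $|g|\le CL$ on $B_{6L}$ by the maximum principle, and $|g-v|\le2S$ outside $B_{5L+S}$. The choice of parameters gives $\Gamma^pT^{-\sigma}=s$ and $\Gamma\tau_*\le S$.

For $z\in\Z^m\cap B_{7L}$, write $\nabla g(z)=|\nabla g(z)|\,\nu$ with $|\nu|=1$. Using Lemma \ref{lem:conc}(ii), put $w_z\doteq g(z)+|\nabla g(z)|\,w_{z,\nu}$. Then, on $P\cap B_T(z)$:
\begin{equation}\label{wz}
[w_z]\le C\Gamma\Lambda,\qquad|w_z-g|\le C\Gamma\tau_*.
\end{equation}

{\bf 2.} For $a\in P\cap B'$, let $\tilde w(a)$ be the average of $w_z(a)$ over $z\in Z(a)\doteq\Z^m\cap B_T(a)$. If $|a-b|\le1$, then each of $Z(a)$, $Z(b)$ and $Z(a)\cap Z(b)$ has $|B_T|+O(T^{m-1})$ elements. Hence, by \eqref{wz}:
\[
\tilde w(a)-g(a)=\frac1{|B_T|}\sum_{z\in Z(a)\cap Z(b)}\big(w_z(a)-g(a)\big)+O(\Gamma\tau_*/T).
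\]
Subtract the same identity at $b$, and use $|g(a)-g(b)|\le C\Gamma$, to get:
\[
\tilde w(a)-\tilde w(b)=\frac1{|B_T|}\sum_{z\in Z(a)\cap Z(b)}\big(w_z(a)-w_z(b)\big)+O(\Gamma\tau_*/T).
\]
The first term on the right is $O(\Gamma\Lambda)$. Since $\Lambda^{p-1}\tau_*/T\le5T^{-\sigma}$, Jensen's inequality yields:
\[
|\tilde w(a)-\tilde w(b)|^p\le\frac1{|B_T|}\sum_{z\in Z(a)\cap Z(b)}|w_z(a)-w_z(b)|^p+C\Gamma^pT^{-\sigma}.
\]
Sum over the edges in $B'$ and use the energy bound in Lemma \ref{lem:conc}(ii). Comparing the lattice sum with an integral by \eqref{g}, we arrive at:
\begin{equation}\label{up1}
E(\tilde w;B')\le c_*\sum_{z\in\Z^m\cap B_{5L+2S+1+T}}|\nabla g(z)|^p+CsL^m\le c_*\int_B|\nabla h|^p+CsL^m.
\end{equation}

{\bf 3.} Take $0\le\chi\le1$ with $\chi=1$ on $B_{5L+S+1}$, $\chi=0$ outside $B_{5L+2S}$, and $|\nabla\chi|\le2/S$. Set $\hat w=\chi\tilde w+(1-\chi)w$. On edges inside $B_{5L+S+1}$ we have $\hat w=\tilde w$. Every other edge in $B'$ lies outside $B_{5L+S}$, where $|\tilde w-w|\le CS$. On such an edge:
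\[
|\hat w(a)-\hat w(b)|\le|\tilde w(a)-\tilde w(b)|+C.
\]
By thinness, the sum of $k^{-2}J(a,b)$ over these edges is at most $CsL^m$. Minkowski's inequality and the bound $E(\tilde w;B')\le CL^m$ now give:
\begin{equation}\label{up2}
E(\hat w;B')\le E(\tilde w;B')+Cs^{1/p}L^m.
\end{equation}

Finally, $|\hat w-w|\le CL$, and all neighbors of points where $\hat w\ne w$ lie in $B'$. By convexity and \eqref{eqw}:
\[
E(\hat w;B')-E(w;B')\ge\frac{2p}{k^2}\sum_{a\in P\cap B'}(\hat w-w)(a)\sum_{b\in P}J(a,b)\varphi\big(w(a)-w(b)\big)\ge-Crf_0L^m.
\]
Together with \eqref{up1} and \eqref{up2}, this proves the lemma.
\end{proof}

\subsection{Conclusion}

\begin{proof}[\bf A proof of Theorem \ref{th:approx}]
Let $\theta=s^{1/p}+rf_0\le3$. The two lemmas and the bound $c_*\ge c$ give:
\[
\int_B|\nabla v_S|^p-\int_B|\nabla h|^p\le C\theta L^m.
\]
Since $h$ is $p$-harmonic, the left side is at least $c\int_B(|\nabla v_S|+|\nabla h|)^{p-2}|\nabla v_S-\nabla h|^2$. H\"older's inequality then gives $\int_B|\nabla(v_S-h)|\le C\theta^{1/\max\{p,2\}}L^m$. By Poincar\'e's inequality:
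\[
\int_B|v_S-h|\le C\theta^{1/\max\{p,2\}}L^{m+1}.
\]
Both functions are $C$-Lipschitz on $B_{9L/2}$, by \ref{A:p}. It follows that:
\[
\sup_{B_{4L}}|v_S-h|\le CL\,\theta^{1/((m+1)\max\{p,2\})}.
\]
Also $|w-v_S|\le2sL$ on $P$. Since $s$ is a fixed power of $1/T\le(\eps/r)^{1/4}+r^\beta$, the function $2\eps\,h(\cdot/\eps)$ has the required properties for a suitable $\gamma\in(0,\frac12]$.
\end{proof}

\bigskip
\begin{center}{\bf\large PART 2}\end{center}

\section{The reflection coupling and the first approximate Lipschitz estimate}\label{sec:first}

We begin with a stable form of the reflection argument of \cite{LR,IL}. It says that a $p$-harmonic function can nearly touch a modulus only where the modulus is nearly linear.

\begin{lemma}\label{lem:refl}
There are $\vartheta_0,C_1>0$, depending only on $m$ and $p$, such that the following holds. Let $\bar a,\bar b\in\R^m$ satisfy $\frac9{10}\le|\bar a-\bar b|\le1$, and let $U,V$ be the closed balls of radius $\frac1{10}$ around them. Let $H$ be $p$-harmonic near $U\cup V$. Let $\Omega\in C^2([\frac12,2])$ be concave, with $\frac18\le\Omega'\le\frac14$. Suppose that $0<\vartheta\le\vartheta_0$, and that
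\[
\Phi(a,b)\doteq H(a)-H(b)-\Omega(|a-b|)
\]
satisfies $\Phi\le\Phi(\bar a,\bar b)+\vartheta$ on $U\times V$. Then $-\Omega''(s)\le C_1\vartheta$ for some $s\in[\frac12,2]$.
\end{lemma}

\begin{proof}
{\bf 1.} The function $\Phi-200\vartheta(|a-\bar a|^2+|b-\bar b|^2)$ is less than $\Phi(\bar a,\bar b)$ on the boundary of $U\times V$. It therefore has an interior maximum $(a,b)$. Write $s=|a-b|$ and $\nu=(a-b)/s$. Both $\nabla H(a)$ and $\nabla H(b)$ equal $\Omega'(s)\nu+O(\vartheta)$, so they are nonzero when $\vartheta_0$ is small.

For $\xi\neq0$ set $\Sigma(\xi)=I+(\sqrt{p-1}-1)\,\xi\otimes\xi/|\xi|^2$. Let $\Sigma_a=\Sigma(\nabla H(a))$ and $\Sigma_b=\Sigma(\nabla H(b))$. By \ref{A:p}, $H$ is smooth near $a$ and $b$, and
\begin{equation}\label{nondiv}
\tr\big(\Sigma_a^2\nabla^2H(a)\big)=\tr\big(\Sigma_b^2\nabla^2H(b)\big)=0.
\end{equation}
Moreover, both $\Sigma_a$ and $\Sigma_b$ equal $\Sigma(\nu)+O(\vartheta)$.

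{\bf 2.} Let $\mathrm{Refl}=I-2\nu\otimes\nu$, and complete $\nu_1=\nu$ to an orthonormal basis $\nu_1,\dots,\nu_m$. Move $a$ in the direction $\Sigma_a\nu_i$ and $b$ in the direction $\Sigma_b\mathrm{Refl}\,\nu_i$. The difference $a-b$ then moves in the direction $z_i=\Sigma_a\nu_i-\Sigma_b\mathrm{Refl}\,\nu_i$, where:
\[
z_1=2\sqrt{p-1}\,\nu+O(\vartheta),\qquad z_i=O(\vartheta)\quad\text{for }i\ge2.
\]
Sum the second derivative tests over $i$. The terms in $H$ vanish by \eqref{nondiv}, which leaves:
\[
0\le\sum_{i=1}^m\Big(\Omega''(s)(z_i\cdot\nu)^2+\frac{\Omega'(s)}s\big(|z_i|^2-(z_i\cdot\nu)^2\big)\Big)+C\vartheta\le(p-1)\Omega''(s)+C\vartheta.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:first}
There are constants $A\ge2$ and $0<\kappa\le\frac14$ such that the following holds on the event of Lemma \ref{lem:conc}. Let $x_0\in\X$ and $0<R\le1$. Suppose that, on $\X(x_0,R)$:
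\[
|u(x)-u(y)|\le|x-y|+\eps,\qquad|\Lp u|\le1/R,\qquad\osc u\le\kappa R.
\]
Then $|u(x_0)-u(y)|\le\frac14|x_0-y|+A\eps$ for all $y\in\X(x_0,R)$.
\end{proposition}

\begin{proof}
{\bf 1.} Let $\mathcal E(t)\doteq(\eps/t)^\gamma+(t/R)^\gamma$ and $I\doteq(A\eps/4,\,20\kappa R)$. For a constant $C_2$ to be fixed below, define the concave modulus $\omega$ by:
\[
\omega(0)=A\eps,\qquad\omega'(t)=\frac14-C_2\int_{I\cap(0,t)}\mathcal E(t')\,\frac{dt'}{t'}.
\]
The integral is at most $\gamma^{-1}\big((4/A)^\gamma+(20\kappa)^\gamma\big)$. Once $C_2$ is fixed, we take $A$ large and $\kappa$ small, so that $\frac18\le\omega'\le\frac14$. Consider:
\[
\Psi(x,y)\doteq u(x)-u(y)-\omega(|x-y|)-\frac{|x-x_0|^2}R\qquad\text{for }x,y\in\X(x_0,R).
\]
We will show that $\Psi\le0$. The proposition then follows by taking $x=x_0$, and repeating the argument for $-u$.

{\bf 2.} Suppose that $\Psi$ has a positive maximum at $(\bar x,\bar y)$, and let $t=|\bar x-\bar y|$. The hypotheses on $u$ give:
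\[
(A-1)\eps<t\le8\kappa R,\qquad|\bar x-x_0|^2\le\min\{\kappa R^2,\,2Rt\}.
\]
Thus $[t/2,2t]\subset I$. For $A$ large and $\kappa$ small, we also have $K_0\eps\le t\le r_0$ and $B(\bar x,25t)\subset B(x_0,R)$. On $B(\bar x,3t)$, the function $|x-x_0|^2/R$ oscillates by at most $Ct(t/R)^{1/2}\le Ct\mathcal E(t)$. Maximality therefore gives, for all $x,y\in\X(\bar x,3t)$:
\begin{equation}\label{touch}
u(x)-u(y)-\omega(|x-y|)\le u(\bar x)-u(\bar y)-\omega(t)+Ct\mathcal E(t).
\end{equation}

{\bf 3.} Theorem \ref{th:approx}, with $f_0=1/R$, provides a chart $\pi$ and a $p$-harmonic $h$ with $|\nabla h|\le C$ and $|u-h\circ\pi|\le Ct\mathcal E(t)$ on $\X(\bar x,3t)$. Set:
\[
H(a)=\frac{h(ta)}t,\qquad\Omega(s)=\frac{\omega(ts)}t,\qquad\bar a=\frac{\pi\bar x}t,\qquad\bar b=\frac{\pi\bar y}t.
\]
On $\G_{\delta_0}$, every point of $\M$ is within $\eps$ of a sample. The chart changes the distances involved by at most $Ct^3$, by \eqref{chart}. Hence \eqref{touch} implies the hypothesis of Lemma \ref{lem:refl} with $\vartheta=C_3\mathcal E(t)$, where $C_3$ does not depend on $C_2$, $A$ or $\kappa$. For $A$ large and $\kappa$ small we have $\vartheta\le\vartheta_0$. The lemma yields $s\in[\frac12,2]$ with:
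\[
C_1C_3\,\mathcal E(t)\ge-\Omega''(s)=\frac{C_2\,\mathcal E(ts)}s\ge\frac{C_2}4\,\mathcal E(t).
\]
The choice $C_2=5C_1C_3$ gives a contradiction.
\end{proof}

\section{The parallel coupling and the second approximate Lipschitz estimate}\label{sec:second}

Proposition \ref{prop:first} improves the slope, but enlarges the additive error from $\eps$ to $A\eps$. We now remove this loss. The first step concerns the nonlocal equation
\begin{equation}\label{nonlocal}
\int_{\R^m}\eta(|a-b|)\,\varphi\big(v(a)-v(b)\big)\,db=0\qquad\text{for all }a\in\R^m.
\end{equation}

\begin{lemma}\label{lem:slide}
If $v$ is continuous, solves \eqref{nonlocal}, and satisfies $|v(a)-v(b)|\le\frac14|a-b|+A$ for all $a,b$, then $v$ is $\frac14$-Lipschitz.
\end{lemma}

\begin{proof}
{\bf 1.} Let $\mathcal S$ be the class of all such functions with $v(0)=0$. For $v\in\mathcal S$ and $|a-a'|\le1$, subtract the equations at $a$ and $a'$ to get:
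\begin{equation}\label{equi}
\Big|\int\eta(|a-b|)\Big(\varphi\big(v(a)-v(b)\big)-\varphi\big(v(a')-v(b)\big)\Big)db\Big|\le C_A\int\big|\eta(|a-b|)-\eta(|a'-b|)\big|\,db.
\end{equation}
The right side tends to zero with $|a-a'|$. On the left, the arguments of $\varphi$ are bounded in terms of $A$, and $\varphi$ is continuous and strictly increasing. It follows that $v(a)-v(a')\to0$, uniformly over $\mathcal S$. Thus $\mathcal S$ is compact under locally uniform convergence.

{\bf 2.} Fix $z\in\R^m$, and let $v\in\mathcal S$ maximize $v(z)$. Call the maximum $D$. Since $v(a+\cdot)-v(a)\in\mathcal S$, we have $v(a+z)-v(a)\le D$ for all $a$, with equality at $a=0$.

If equality holds at $a$, then $v(a+z)-v(b+z)\ge v(a)-v(b)$ for every $b$. The equations at $a+z$ and $a$ force equality for all $b$ near $a$. The set where $v(a+z)-v(a)=D$ is therefore open and closed, so it is $\R^m$. Consequently $jD=v(jz)\le\frac j4|z|+A$ for every $j\ge1$, and $D\le\frac14|z|$. As $z$ is arbitrary and $\mathcal S$ is invariant under translations, the lemma follows.
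\end{proof}

\begin{proposition}\label{prop:second}
For each $A\ge2$ there is $\delta\in(0,\frac1{4A})$ with the following property. Assume that $\eps\le\delta^2$ and that $\G_\delta$ holds. Let $x_0\in\X$, and suppose that, on $\X(x_0,\eps/\delta)$:
\[
|u(x)-u(y)|\le\tfrac14|x-y|+A\eps,\qquad|\Lp u|\le\delta/\eps.
\]
Then $|u(x_0)-u(y)|\le\frac12(|x_0-y|+\eps)$ for all $y\in\X(x_0,4A\eps)$.
\end{proposition}

\begin{proof}
{\bf 1.} The statement is deterministic. Suppose that it fails along a sequence $\delta_j\to0$, with corresponding $n_j,\eps_j,u_j$ and centers $x_j$. Let $P_j$ be the image, under $\pi_{x_j}/\eps_j$, of the samples in $B(x_j,\eps_j/\delta_j)$. Let $J_j$ be the kernel in these coordinates, and put:
\[
v_j\big(\pi_{x_j}(y)/\eps_j\big)=\frac{u_j(y)-u_j(x_j)}{\eps_j},\qquad\mu_j=\frac1{n_j\eps_j^m\rho(x_j)}\sum_{a\in P_j}\boldsymbol\delta_a,
\]
where $\boldsymbol\delta_a$ is the Dirac mass. The functions $v_j$ are locally uniformly bounded. By $\G_{\delta_j}$, the sets $P_j$ become dense. Integrating the counts in $\G_{\delta_j}$ against a test function shows that $\mu_j$ converges vaguely to Lebesgue measure.

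Let $a_j\in P_j$ converge to $a$. The bound on $\Lp u_j$ gives:
\begin{equation}\label{lim1}
\int J_j(a_j,b)\,\varphi\big(v_j(a_j)-v_j(b)\big)\,d\mu_j(b)\to0.
\end{equation}
Since $\eta$ is monotone, and hence Riemann integrable, \eqref{kernel} gives:
\begin{equation}\label{lim2}
\int\big|J_j(a_j,b)-\eta(|a-b|)\big|\,d\mu_j(b)\to0.
\end{equation}

{\bf 2.} If $a_j'\in P_j$ also converges to $a$, then \eqref{lim1}, \eqref{lim2} and the argument following \eqref{equi} show that $v_j(a_j)-v_j(a_j')\to0$. A diagonal argument thus yields a subsequence and a continuous function $v$ such that $v_j(a_j)\to v(a)$ whenever $a_j\to a$.

By \eqref{lim1} and \eqref{lim2}, $v$ solves \eqref{nonlocal}. It satisfies $v(0)=0$ and the growth bound of Lemma \ref{lem:slide}, so $|v(a)|\le\frac14|a|$. However, the assumed failure produces a point $a$ with $|a|\le4A$ and $|v(a)|\ge\frac12(|a|+1)$. This is a contradiction.
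\end{proof}

\section{Closing the bounds and proofs of Theorems \ref{th:global} and \ref{th:interior}}\label{sec:close}

Fix $A,\kappa$ from Proposition \ref{prop:first}, and then $\delta$ from Proposition \ref{prop:second}. From now on we work on the intersection of $\G_\delta$ with the event of Lemma \ref{lem:conc}. By \eqref{probG} and \eqref{regime}, it has probability at least $1-\exp(-cn\eps^m)$.

\begin{proof}[\bf A proof of Theorem \ref{th:interior}]
{\bf 1.} Write $O=\osc_{\X(x_0,R)}u$ and $D=\big(R\|\Lp u\|_{L^\infty(\X(x_0,R))}\big)^{1/(p-1)}$. We may assume $O>0$. For $R/2\le s\le R$, define:
\[
N(s)\doteq\max_{x,y\in\X(x_0,s)}\frac{|u(x)-u(y)|}{|x-y|+\eps}\le\frac O\eps.
\]
We claim that, for $s<s'\le R$ and $\varrho=s'-s$:
\begin{equation}\label{contract}
N(s)\le\frac12N(s')+\frac{CO}\varrho+D.
\end{equation}
If $\eps>\delta\varrho/2$, this follows from $N(s)\le O/\eps$. Otherwise, set
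\[
M=N(s')+\frac{2O}{\kappa\varrho}+D,\qquad w=\frac uM.
\]
On $\X(x_0,s')$ we then have $|w(x)-w(y)|\le|x-y|+\eps$, $|\Lp w|\le1/\varrho$ and $\osc w\le\kappa\varrho/2$.

{\bf 2.} Apply Proposition \ref{prop:first}, with radius $\varrho/2$, at each point of $\X(x_0,s+\varrho/2)$. For pairs at distance at least $\varrho/2$, use the oscillation bound instead. This gives:
\[
|w(x)-w(y)|\le\tfrac14|x-y|+A\eps\qquad\text{for all }x,y\in\X(x_0,s+\varrho/2).
\]
When $|x-y|\ge4A\eps$, the right side is at most $\frac12|x-y|$. When $|x-y|<4A\eps$ and $x\in\X(x_0,s)$, Proposition \ref{prop:second} applies at $x$, because $\eps/\delta\le\varrho/2$. Hence $N(s)\le M/2$, which proves \eqref{contract}.

{\bf 3.} Iterate \eqref{contract} along $s_i=R\big(1-\frac12(\frac34)^i\big)$, to get:
\[
N(R/2)\le2^{-j}\frac O\eps+\sum_{i=0}^{j-1}2^{-i}\Big(C\Big(\frac43\Big)^i\frac OR+D\Big).
\]
Letting $j\to\infty$ yields $N(R/2)\le C(O/R+D)$.
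\end{proof}

\begin{proof}[\bf A proof of Theorem \ref{th:global}]
If $|x-y|<\frac12$, apply Theorem \ref{th:interior} with $x_0=x$ and $R=1$. Otherwise $|u(x)-u(y)|\le2|x-y|\osc_{\X}u$.
\end{proof}

\bigskip
\begin{center}{\bf\large PART 3}\end{center}

\section{Applications to graph-based learning}\label{sec:appl}

\begin{proof}[\bf A proof of Theorem \ref{th:affine}]
By Theorem \ref{th:global}, we may normalize $u$ so that $|u(x)-u(y)|\le|x-y|+\eps$ and $|\Lp u|\le1$ on $\X$. Let $\vartheta=t+\eps/t$. If $\vartheta$ is not small, take $\xi=0$.

Otherwise set $t'=t\vartheta^{-\gamma/4}$, so that $t'\le\vartheta^{1/2}$ and $\eps/t'\le\vartheta$. Theorem \ref{th:approx} at the scale $t'$ gives $h$ and $\pi_x$ with:
\[
|u-h\circ\pi_x|\le Ct'\vartheta^{\gamma/2}=Ct\vartheta^{\gamma/4}\qquad\text{on }\X(\bar x,t).
\]
By \ref{A:p}, on $B_t(\pi_x\bar x)$ the function $h$ differs from its tangent plane at $\pi_x\bar x$ by at most $Ct(t/t')^\alpha$. Since $\pi_x$ is affine on $\R^d$, the claim follows with $\gamma'=\alpha\gamma/4$.
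\end{proof}

\begin{proof}[\bf A proof of Corollary \ref{cor:eigen}]
Let $R=(1+\lambda)^{-1/p}$, so that $(R\lambda)^{1/(p-1)}\le1/R$. Theorem \ref{th:interior} for $|x-y|<R/2$, and the trivial bound for other pairs, give:
\begin{equation}\label{eig}
|u(x)-u(y)|\le\frac CR\,\|u\|_{L^\infty(\X)}\big(|x-y|+\eps\big).
\end{equation}
Since $\eps/R\ll1$, we have $|u|\ge\frac12\|u\|_{L^\infty(\X)}$ on a ball of radius $cR\ge\eps$ around a maximum point of $|u|$. On $\G_{\delta_0}$, this ball contains at least $cnR^m$ samples. Therefore $\|u\|_{L^\infty(\X)}\le CR^{-m/p}$. Inserting this into \eqref{eig} gives the second bound.
\end{proof}

\begin{proof}[\bf A proof of Corollary \ref{cor:labels}]
The graph is connected on $\G_{\delta_0}$, so the minimizer is unique. Truncation then shows that $\min g\le u\le\max g$. Moreover, $\Lp u=0$ on $\X\setminus Y$. Let $R=\min\{1,\operatorname{dist}(x,Y)\}$. For $|x-y|<R/2$, apply Theorem \ref{th:interior} with $x_0=x$. For other $y$, use $\osc u\le\osc g$.
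\end{proof}

\appendix
\section{Background facts}\label{app}

\subsection{$p$-harmonic functions}\label{A:p}
For Lipschitz boundary data on a ball in $\R^m$, the minimizer of $\int|\nabla h|^p$ exists, is $p$-harmonic, and obeys the maximum principle. There is $\alpha=\alpha(m,p)\in(0,1)$ such that every bounded $p$-harmonic function in $B_R$ satisfies, for $0<\theta<1$:
\[
\|\nabla h\|_{L^\infty(B_{\theta R})}+R^\alpha[\nabla h]_{C^{0,\alpha}(B_{\theta R})}\le\frac{C(m,p,\theta)}R\osc_{B_R}h.
\]
On the set $\{\nabla h\ne0\}$, the function $h$ is smooth and $|\nabla h|^2\Delta h+(p-2)\nabla^2h\,\nabla h\cdot\nabla h=0$. See \cite{DiB,Lew,Tol}.

\subsection{Concentration for Poisson processes}\label{A:wu}
Let $F$ be an integrable function of a Poisson process whose intensity has total mass at most $\Theta$. If adding a point changes $F$ by at most $b$ in absolute value, then:
\[
\Prob\big(|F-\E F|>y\big)\le2\exp\Big(-\frac{y^2}{4b^2\Theta}\Big)\qquad\text{for }0<y\le b\Theta.
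\]
This follows from \cite[Proposition 3.1]{Wu}, applied to $F$ and $-F$. In \eqref{conc} we take $\Theta=2k|B_T|$, $b=C(\Lambda')^p/k$ and $y=T^{-\sigma}|B_T|$.

\subsection{Entropy of Lipschitz functions}\label{A:net}
For $0<\tau\le T$, there is a family of at most $\exp\big(C(m)(T/\tau)^m\big)$ functions, each $1$-Lipschitz on $\R^m$, with the following property. Every $1$-Lipschitz function is, on $B_T$, within $\tau$ of the sum of a constant and a member of the family \cite{KT}.

\begin{thebibliography}{99}
\bibitem{AS} S.~Armstrong and C.~Smart, Quantitative stochastic homogenization of convex integral functionals, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 49 (2016).
\bibitem{AV} S.~Armstrong and R.~Venkatraman, Quantitative homogenization and large-scale regularity of Poisson point clouds, preprint (2023).
\bibitem{ABP} \'A.~Arroyo, P.~Blanc and M.~Parviainen, Krylov--Safonov theory for Pucci-type extremal inequalities on random data clouds, arXiv:2410.01642.
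\bibitem{AL} M.~Avellaneda and F.-H.~Lin, Compactness methods in the theory of homogenization, \emph{Comm. Pure Appl. Math.} 40 (1987).
\bibitem{BP} E.~Bae and W.~Polonik, First-order asymptotic expansions for spectral convergence of normalized graph Laplacians constructed from samples on manifolds, arXiv:2611.13623.
\bibitem{BN} H.~Berestycki and L.~Nirenberg, On the method of moving planes and the sliding method, \emph{Bol. Soc. Brasil. Mat.} 22 (1991).
\bibitem{BH} T.~B\"uhler and M.~Hein, Spectral clustering based on the graph $p$-Laplacian, \emph{Proc. ICML} (2009).
\bibitem{Cal} J.~Calder, The game theoretic $p$-Laplacian and semi-supervised learning with few labels, \emph{Nonlinearity} 32 (2019).
\bibitem{CGL} J.~Calder, N.~Garc\'ia Trillos and M.~Lewicka, Lipschitz regularity of graph Laplacians on random data clouds, \emph{SIAM J. Math. Anal.} 54 (2022).
\bibitem{CKP} H.~Cohn, R.~Kenyon and J.~Propp, A variational principle for domino tilings, \emph{J. Amer. Math. Soc.} 14 (2001).
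\bibitem{DM} G.~Dal Maso and L.~Modica, Nonlinear stochastic homogenization and ergodic theory, \emph{J. Reine Angew. Math.} 368 (1986).
\bibitem{DiB} E.~DiBenedetto, $C^{1+\alpha}$ local regularity of weak solutions of degenerate elliptic equations, \emph{Nonlinear Anal.} 7 (1983).
\bibitem{ElA} A.~El Alaoui, X.~Cheng, A.~Ramdas, M.~Wainwright and M.~Jordan, Asymptotic behavior of $\ell_p$-based Laplacian regularization in semi-supervised learning, \emph{Proc. COLT} (2016).
\bibitem{IL} H.~Ishii and P.-L.~Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, \emph{J. Differential Equations} 83 (1990).
\bibitem{KT} A.~Kolmogorov and V.~Tikhomirov, $\eps$-entropy and $\eps$-capacity of sets in function spaces, \emph{Uspekhi Mat. Nauk} 14 (1959).
\bibitem{Lew} J.~Lewis, Regularity of the derivatives of solutions to certain degenerate elliptic equations, \emph{Indiana Univ. Math. J.} 32 (1983).
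\bibitem{LR} T.~Lindvall and L.~C.~G.~Rogers, Coupling of multidimensional diffusions by reflection, \emph{Ann. Probab.} 14 (1986).
\bibitem{MvG} S.~Mercer and Y.~van Gennip, Uniform Sobolev inequalities on geometric graphs, arXiv:2607.16948.
\bibitem{Pen} M.~Penrose, \emph{Random Geometric Graphs}, Oxford University Press, 2003.
\bibitem{ST} D.~Slep\v{c}ev and M.~Thorpe, Analysis of $p$-Laplacian regularization in semisupervised learning, \emph{SIAM J. Math. Anal.} 51 (2019).
\bibitem{Tol} P.~Tolksdorf, Regularity for a more general class of quasilinear elliptic equations, \emph{J. Differential Equations} 51 (1984).
\bibitem{Wu} L.~Wu, A new modified logarithmic Sobolev inequality for Poisson point processes and several applications, \emph{Probab. Theory Related Fields} 118 (2000).
\end{thebibliography}

\end{document}
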